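\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\olam}{\overline{\lambda}}
\newcommand{\oh}{\overline{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{Optimal multi-way dual Cheeger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the higher-order dual Cheeger inequality with the factor
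$\sqrt{\log(k+1)}$ in place of Liu's $k^3$, and show that the resulting bound
is optimal up to a universal constant, jointly in $k$ and in the spectral gap.
It follows from an optimal localization theorem: every signed or magnetic graph
Laplacian admits $k$ disjointly supported functions whose Rayleigh quotients are
$O(\log(k+1))$ times its $k$-th eigenvalue. The dependence on $k$ disappears
when the next eigenvalue is larger by a universal factor.
\end{abstract}

\maketitle

\section{Introduction and main ideas}

The two ends of the spectrum $0=\lambda_1\le\dots\le\lambda_N\le 2$ of the
normalized Laplacian of a graph detect different structures. Eigenvalues near $0$
come from sets with small boundary. Eigenvalues near $2$ come from sets which have
small boundary and are also almost bipartite. Higher-order Cheeger inequalities
say that $k$ eigenvalues of either kind produce $k$ disjoint sets of that kind.
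This paper determines how much is lost in the second case as $k$ grows.

At the lower end, Lee, Oveis Gharan and Trevisan \cite{LGT} answered a question
of Miclo \cite{Mi} by bounding the $k$-way Cheeger constant $h(k)$ by
$Ck^2\sqrt{\lambda_k}$. They, and independently Louis, Raghavendra, Tetali and
Vempala \cite{LRTV}, obtained the factor $\sqrt{\log k}$ for a fixed proportion
of the $k$ sets. For all $k$ sets, Lau reached $(\log k)^{3/2}$ (see the account
in \cite[Section 1]{Li}), and recently Li \cite{Li} proved the sharp estimate
\begin{equation}\label{eqLi}
h(k)\le C\sqrt{\log(k+1)\,\lambda_k}.
\end{equation}

At the upper end, the case $k=1$ is due to Trevisan \cite{Tr} and to Bauer and
Jost \cite{BJ}. Liu \cite{Liu} defined the multi-way dual Cheeger constants
$\oh(k)$ and proved an inequality with the factor $k^3$. The same factor appears
in the extensions to signed graphs \cite{AL} and magnetic Laplacians \cite{LLPP},
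and in recent applications \cite{BK}. To our knowledge it has not been improved.
Ding, Hu, Liu and Zhou \cite{DHLZ} have shown that
$\lambda_k\le4(2-\lambda_{N-k+1})$. Together with (\ref{eqLi}), this turns $k$
eigenvalues near $2$ into $k$ sets with small boundary, but these sets need not be
close to bipartite.

We obtain the optimal dual inequality. We deduce it from a statement about
disjointly supported functions, which also contains (\ref{eqLi}) and appears to be
new already for the ordinary Laplacian.

\subsection{Statements of main results}
Let $G=(V,E,w)$ be a finite weighted graph with $N$ vertices, no self-loops, and
positive degrees $d_u=\sum_vw_{uv}$. Put $\vol(S)=\sum_{u\in S}d_u$ and
$w(A,B)=\sum_{u\in A,v\in B}w_{uv}$. Then
\[
h(k)=\min\max_{1\le i\le k}\frac{w(S_i,V\setminus S_i)}{\vol(S_i)},\qquad
\oh(k)=\max\min_{1\le i\le k}\frac{2w(V_{2i-1},V_{2i})}{\vol(V_{2i-1}\cup V_{2i})}.
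\]
The outer minimum is over disjoint non-empty sets $S_1,\dots,S_k$. The outer
maximum is over \emph{$k$-sub-bipartitions}, that is, disjoint sets
$V_1,\dots,V_{2k}$ with $V_{2i-1}\cup V_{2i}\ne\emptyset$ for all $i$. We write
\[
\olam_k:=2-\lambda_{N-k+1}.
\]
Logarithms are natural, and $C,c$ denote positive universal constants which may
change from line to line. Our starting point is the following.

\begin{thm}[Liu {\cite[Theorem 1.2]{Liu}}]\label{thmLiu}
For all $G$ and $1\le k\le N$,
\[
\olam_k/2\le 1-\oh(k)\le Ck^3\sqrt{\olam_k}.
\]
\end{thm}

Our main result replaces the upper bound.

\begin{thm}\label{thmMain}
For all $G$ and $1\le k\le N$,
\[
1-\oh(k)\le C\sqrt{\log(k+1)\,(2-\lambda_{N-k+1})}.
\]
\end{thm}

Apart from the trivial bound $1-\oh(k)\le1$ and the value of $C$, nothing better
can be said in terms of $k$ and $\olam_k$.

\begin{thm}\label{thmSharp}
For every $k\ge1$ and $0<\lambda\le1$ there is a graph with $\olam_k\le\lambda$
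and $1-\oh(k)\ge c\min\{1,\sqrt{\lambda\log(k+1)}\}$.
\end{thm}

To state the localization theorem, let $\mu$ be any positive measure on a set $V$
of $N$ points, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and
norm of the complex space $l^2(V,\mu)$. A \emph{graph form} is a quadratic form
\begin{equation}\label{eqForm}
\cE(f)=\sum_{\{u,v\}}w_{uv}|f(u)-\sigma_{uv}f(v)|^2+\sum_u\kappa(u)|f(u)|^2,
\end{equation}
where $w_{uv}=w_{vu}\ge0$, $w_{uu}=0$, $\kappa\ge0$, and
$\sigma_{uv}=\overline{\sigma_{vu}}$ has modulus one. Let
$\lambda_1(\cE)\le\dots\le\lambda_N(\cE)$ be its eigenvalues, and set
\[
\Lambda_k(\cE):=\min_{g_1,\dots,g_k}\ \max_{1\le i\le k}\frac{\cE(g_i)}{\|g_i\|^2},
\]
where $g_1,\dots,g_k$ range over non-zero functions with disjoint supports. If
$\mu(u)=d_u$ and $\kappa=0$, then $\lambda_k(\cE)$ equals $\lambda_k$ for
$\sigma\equiv1$ and $\olam_k$ for $\sigma\equiv-1$.

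\begin{thm}\label{thmFunctions}
There are universal constants $C,C_0\ge1$ such that, for every graph form $\cE$
and $1\le k\le N$,
\[
\tfrac12\lambda_k(\cE)\le\Lambda_k(\cE)\le C\log(1+m_k)\,\lambda_k(\cE),
\]
where
\[
m_k:=\min\bigl\{k,\ \#\{j\ge k:\lambda_j(\cE)\le C_0\lambda_k(\cE)\}\bigr\}.
\]
In particular, $\Lambda_k(\cE)\le C\log(k+1)\lambda_k(\cE)$ always holds, and
$\Lambda_k(\cE)\le C\lambda_k(\cE)$ holds if
$\lambda_{k+1}(\cE)>C_0\lambda_k(\cE)$.
\end{thm}

The factor $\log(k+1)$ is optimal (Section \ref{secExamples}). The corresponding
factor in \cite{LGT} and \cite[Lemma 6.3]{Liu} is $k^6$. For $\sigma\equiv1$,
earlier work of Li, described in \cite[Section 1]{Li}, gives disjointly supported
functions together with a polylogarithmic bound weaker than (\ref{eqLi}), whereas
the sharp theorem of \cite{Li} concerns sets. A bound independent of $k$ was
obtained in \cite[Section 4]{LGT} under a spectral gap growing with $k$, and with
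the loss of a proportion of the sets.

Our last result concerns signed graphs, so let $\sigma_{uv}\in\{\pm1\}$,
$\mu(u)=d_u$ and $\kappa=0$. The signed Cheeger constants of Atay and Liu
\cite{AL} can be written as
\[
h^\sigma(k)=\min_{y_1,\dots,y_k}\max_{1\le i\le k}\iota(y_i),\qquad
\iota(y):=\frac{\sum_{\{u,v\}}w_{uv}|y(u)-\sigma_{uv}y(v)|}{\sum_ud_u|y(u)|},
\]
where the $y_i:V\to\{0,\pm1\}$ are non-zero and have disjoint supports. Writing
$y_i=1_{V_{2i-1}}-1_{V_{2i}}$, one sees that $h^\sigma(k)=1-\oh(k)$ for
$\sigma\equiv-1$, and $h^\sigma(k)=h(k)$ for $\sigma\equiv1$.

\begin{thm}\label{thmImproved}
For every signed graph and $1\le k\le l\le N$ with $\lambda_l(\cE)>0$,
\[
h^\sigma(k)\le C\,(l-k+1)\log(1+m_k)\,\frac{\lambda_k(\cE)}{\sqrt{\lambda_l(\cE)}}.
\]
In particular, $1-\oh(k)\le C\,\olam_k/\sqrt{\olam_{k+1}}$ whenever
$\olam_{k+1}>C_0\olam_k$.
\end{thm}

This sharpens the factor $lk^6$ of \cite[Theorem 6.4]{Liu} and
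\cite[Corollary 1.3 (i)]{KLLGT}.

\subsection{Clustering on the resolvent graph}
Let $L$ be the operator of $\cE$ and let $t$ be a large multiple of
$\log(k+1)\lambda_k(\cE)$. We cluster the graph whose weights and signs are given
by the kernel of $t(t+L)^{-1}$. Its $k$-th eigenvalue is a small multiple of
$1/\log(k+1)$, and it suffices to find $k$ disjoint sets in it whose cost $\beta$,
a combination of boundary and frustration, is at most $1/8$. Indeed, smoothing
such sets by the resolvent gives functions of energy $O(t)$. They overlap, but
after rescaling them by a Perron--Frobenius vector we can subtract from each one a
majorant of all the others. This makes the supports disjoint at the price of a
factor $2$.

To find the sets, we maximize $\sum_S(1/8-\beta(S))$ over all families of disjoint
sets. A member which contributes a definite amount cannot be split profitably.
It is therefore an expander, and accounts for at most one dimension of the low
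eigenspace. If there are only $k-q$ such members, then $q$ dimensions live
outside them, and a random partition of projective space turns these into $cq$ new
sets of very small cost. Unless the family already had $k$ members, the new sets
outweigh all the remaining old ones, which is a contradiction.

Several ingredients have predecessors. Clustering in projective space comes from
\cite{Liu,LLPP}, and Proposition \ref{proMany} (i) is a projective form of the
results of \cite{LGT,LRTV}. Improving sets until they expand internally is an idea
of Oveis Gharan and Trevisan \cite{OT}. Cut improvement, local eigenvalues and
passing to the directions not yet accounted for are central to \cite{Li}, which
builds on Lau's argument. For unsigned graphs, Proposition \ref{proExact} (i)
also follows from (\ref{eqLi}). The new points are the separation lemma (Lemma
\ref{lemSeparation}), the exchange argument just described, and the alternative in
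Proposition \ref{proMany} (ii), which leads to $m_k$. We use no result of
\cite{Li} or \cite{DHLZ}, and we do not try to optimize numerical constants.

\subsection{Organization of the paper}
Section \ref{secPrelim} contains the basic tools, and Section \ref{secResolvent}
the separation lemma. In Section \ref{secMany} we find a proportion of the
required sets. In Section \ref{secExact} we find all of them and prove Theorem
\ref{thmFunctions}. Theorems \ref{thmMain} and \ref{thmImproved} are proved in
Section \ref{secBipartitions}, and Theorem \ref{thmSharp} in Section
\ref{secExamples}. Section \ref{secMarkov} treats Markov operators.

\section{Preliminaries}\label{secPrelim}

\subsection{Spectral theory for graph forms}
The form (\ref{eqForm}) equals $(Lf,f)$, where
\[
Lf(u)=\frac1{\mu(u)}\Bigl(\sum_vw_{uv}\bigl(f(u)-\sigma_{uv}f(v)\bigr)+\kappa(u)f(u)\Bigr).
\]
A \emph{map} is a function from $V$ to some $\Cx^n$, whose inner product and norm
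are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$. Operators act on maps
coordinatewise, and $\cE$ and $\|\cdot\|^2$ are summed over coordinates.

If $g_1,\dots,g_n$ have disjoint supports, each edge meets at most two of the
supports, so
\begin{equation}\label{eqDisjoint}
\cE(g_1+\dots+g_n)\le2\bigl(\cE(g_1)+\dots+\cE(g_n)\bigr).
\end{equation}
By the min-max principle, this gives $\lambda_k(\cE)\le2\Lambda_k(\cE)$, the lower
bound in Theorem \ref{thmFunctions}. The restriction $\cE^\Omega$ of $\cE$ to
functions supported in $\Omega\subseteq V$ is a graph form on $\Omega$, with
potential $\kappa(u)+\sum_{v\notin\Omega}w_{uv}$.

We call a graph form \emph{normalized} if $\sum_vw_{uv}+\kappa(u)\le\mu(u)$ for
all $u$, and we use the letter $\cQ$ for such forms. They satisfy
\begin{equation}\label{eqNormalized}
\cQ(f)\le2\|f\|^2,\qquad \sum_{\{u,v\}}w_{uv}\bigl(|f(u)|+|f(v)|\bigr)^2\le2\|f\|^2.
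\end{equation}
The \emph{cost} of a non-empty set $S$ with respect to $\cQ$ is
\[
\beta(S):=\min\bigl\{\cQ(y)/\mu(S)\ :\ y:V\to\Cx,\ |y|=1_S\bigr\}.
\]
The following is a variant of the usual threshold rounding; compare
\cite{Tr,LLPP}.

\begin{lemma}\label{lemRounding}
If $\cQ$ is normalized and $F\ne0$ is a map, then some non-empty
$S\subseteq\supp F$ has $\beta(S)\le3\sqrt{\cQ(F)}/\|F\|$.
\end{lemma}

\begin{proof}
Passing to the best coordinate, we may assume that $F=f$ is a function with
$\|f\|=1$. Write $f=|f|e$ with $|e|\equiv1$, and put $y_s=e\,1_{\{|f|^2>s\}}$. Then
$\int_0^\infty|y_s|^2ds=|f|^2$. If $|f(u)|\ge|f(v)|$, then
\[
\int_0^\infty|y_s(u)-\sigma_{uv}y_s(v)|^2ds
=|f(u)|^2-|f(v)|^2+|f(v)|^2|e(u)-\sigma_{uv}e(v)|^2,
\]
while
\[
|f(u)-\sigma_{uv}f(v)|^2=(|f(u)|-|f(v)|)^2+|f(u)||f(v)||e(u)-\sigma_{uv}e(v)|^2 .
\]
By Cauchy--Schwarz and (\ref{eqNormalized}),
$\int_0^\infty\cQ(y_s)ds\le\sqrt{2\cQ(f)}+\cQ(f)\le3\sqrt{\cQ(f)}$. Since
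$\int_0^\infty\|y_s\|^2ds=1$, the support of some $y_s\ne0$ is as required.
\end{proof}

Next we show that an expander has at most one small eigenvalue, whatever $\sigma$
is. For $\sigma\equiv-1$, see \cite{DHLZ} for a sharp statement of this kind. Put
\[
\cQ_S(f):=\sum_{\{u,v\}\subseteq S}w_{uv}|f(u)-\sigma_{uv}f(v)|^2.
\]

\begin{lemma}\label{lemExpander}
Let $\cQ$ be normalized, $\eta>0$ and $S\ne\emptyset$. Suppose that
$2w(A,B)\ge\eta\min\{\mu(A),\mu(B)\}$ for every partition $S=A\cup B$. Then there
is a function $\xi_S$ supported in $S$ such that
\[
(f,\xi_S)=0\quad\Longrightarrow\quad\|1_Sf\|^2\le288\,\eta^{-2}\cQ_S(f).
\]
\end{lemma}

\begin{proof}
Let $\xi_S$ be a first eigenfunction of $\cQ_S$ on $l^2(S,\mu)$. The case $|S|=1$
is trivial. Otherwise we must show that the second eigenvalue is at least
$\eta^2/288$. Let $\Ex$ and $\Var$ refer to the probability measure $\mu/\mu(S)$
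on $S$. The classical Cheeger inequality \cite{SJ} says that a reversible chain of
conductance at least $h$ has spectral gap at least $h^2/2$. We apply it to the chain
on $S$ which moves from $u$ to $v\ne u$ with probability $w_{uv}/\mu(u)$, and get
\begin{equation}\label{eqPoincare}
\cQ_S(f)\ge\sum_{\{u,v\}\subseteq S}w_{uv}(|f(u)|-|f(v)|)^2\ge\frac{\eta^2}8\mu(S)\Var|f|.
\end{equation}

Take any two-dimensional space of functions on $S$, with a basis $f_1,f_2$
orthonormal for $\Ex$. Let $(a_j,b_j)$, $j=1,2,3$, be the pairs $(f_1,f_2)$,
$(f_1\pm f_2)/\sqrt2$ and $(f_1\pm if_2)/\sqrt2$. Pointwise,
\[
|f_1|^2+|f_2|^2=\Bigl(\sum_{j=1}^3(|a_j|^2-|b_j|^2)^2\Bigr)^{1/2}
\le\sum_{j=1}^3\Bigl(\bigl||a_j|^2-1\bigr|+\bigl||b_j|^2-1\bigr|\Bigr).
\]
The left side has mean $2$. Hence one of the six functions, say $f$, satisfies
$\Ex|f|^2=1$ and
\[
\tfrac13\le\Ex\bigl||f|^2-1\bigr|\le\bigl(\Ex(|f|-1)^2\,\Ex(|f|+1)^2\bigr)^{1/2}=2\sqrt{\Var|f|}.
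\]
So $\Var|f|\ge1/36$, and (\ref{eqPoincare}) and the min-max principle finish the
proof.
\end{proof}

\subsection{Random partitions of Euclidean space}
For a partition $\cP$, let $\cP(u)$ be the cell containing $u$. The next lemma is
the correlated sampling construction of \cite{CCGGP,KT}, applied to Gaussian
densities.

\begin{lemma}\label{lemPartition}
Let $(Y_u)$ be a finite family of points of a Euclidean space,
$D(u,v)=|Y_u-Y_v|$, and $\alpha>0$. There is a random partition $\cP$ of the index
set with
\[
\Prob[\cP(u)\ne\cP(v)]\le\alpha D(u,v),\qquad
\Prob[\cP(u)=\cP(v)]\le e^{-\alpha^2D(u,v)^2/8}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_u$ be the region under the graph of the standard Gaussian density
centered at $\alpha Y_u$. It has volume one, and $\Gamma_u\cap\Gamma_v$ has volume
$p=\Prob[|Z|>\alpha D(u,v)/2]$, where $Z$ is a standard normal variable. Sample
independent uniform points of $\bigcup_u\Gamma_u$, label $u$ by the number of the
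first sample in $\Gamma_u$, and partition by labels. The labels of $u$ and $v$
agree exactly when the first sample in $\Gamma_u\cup\Gamma_v$ lies in
$\Gamma_u\cap\Gamma_v$. This has probability
$p/(2-p)\le p\le e^{-\alpha^2D(u,v)^2/8}$. The complementary probability is at most
$2(1-p)\le2\alpha D(u,v)/\sqrt{2\pi}$.
\end{proof}

\section{Separating supports via the resolvent}\label{secResolvent}

Fix a graph form $\cE$ with operator $L$, and let $t>0$. Let $L^0$ be the operator
obtained on replacing $\sigma$ by $1$. Put
\[
R=t(t+L)^{-1},\qquad R^0=t(t+L^0)^{-1},\qquad \cQ^t(f)=\|f\|^2-(Rf,f).
\]
Both $R$ and $R^0$ are self-adjoint with spectrum in $(0,1]$. We write
$Rf(u)=\sum_vR(u,v)f(v)$, and likewise for $R^0$.

\begin{lemma}\label{lemResolvent}
We have $|R(u,v)|\le R^0(u,v)$. Moreover, $\cQ^t$ is a normalized graph form on
$(V,\mu)$, and $\lambda_k(\cQ^t)\le\lambda_k(\cE)/t$.
\end{lemma}

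\begin{proof}
Write $t+L=M(I-T)$, where $M$ is diagonal and positive and
\[
T(u,v)=\frac{w_{uv}\sigma_{uv}}{t\mu(u)+\kappa(u)+\sum_{v'}w_{uv'}}.
\]
The absolute row sums of $T$ are less than one, so $R=t\sum_{n\ge0}T^nM^{-1}$.
Comparing this series with the one for $R^0$ gives the first claim, which is the
well-known diamagnetic inequality. Since $(t+L^0)1\ge t$, we also have $R^01\le1$.

The matrix $K(u,v)=\mu(u)R(u,v)$ is Hermitian with non-negative diagonal, and
$\sum_v|K(u,v)|\le\mu(u)$. Expanding squares shows that $\cQ^t$ has the form
(\ref{eqForm}), with weights $|K(u,v)|$ for $u\ne v$, phases $K(u,v)/|K(u,v)|$, and
potential $\mu(u)-\sum_v|K(u,v)|$. These data are normalized. Finally,
$\lambda_k(\cQ^t)=\lambda_k(\cE)/(t+\lambda_k(\cE))$.
\end{proof}

The minimum of $t^{-1}\cE(g)+\|g-\varphi\|^2$ over all $g$ is $\cQ^t(\varphi)$. The
next lemma says that asking for disjoint supports costs only a factor $2$, however
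many functions are involved.

\begin{lemma}[Separation]\label{lemSeparation}
Let $\varphi_1,\dots,\varphi_n$ be maps, possibly into different spaces, with
disjoint supports, $\|\varphi_i\|=1$ and $\cQ^t(\varphi_i)\le\tau$. Then there are
maps $g_1,\dots,g_n$ into the same respective spaces, with disjoint supports, such
that
\[
t^{-1}\cE(g_i)+\|g_i-\varphi_i\|^2\le2\tau\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
The matrix $B_{ij}=(R^0|\varphi_j|,|\varphi_i|)$ is symmetric and has non-negative
entries. Its eigenvalues are at most $1$, because the functions $|\varphi_i|$ are
orthonormal. By Lemma \ref{lemResolvent},
$B_{ii}\ge(R\varphi_i,\varphi_i)\ge1-\tau$. Hence the largest eigenvalue of the
off-diagonal part of $B$ is at most $\tau$. The Perron--Frobenius theorem, applied
to each irreducible block of that part, gives $a_1,\dots,a_n>0$ with
\begin{equation}\label{eqPerron}
\sum_{j\ne i}B_{ij}a_j\le\tau a_i\qquad(1\le i\le n).
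\end{equation}
Define
\[
\psi_i=R\varphi_i,\qquad H_i=\frac1{a_i}\sum_{j\ne i}a_jR^0|\varphi_j|,\qquad
g_i=\max\Bigl\{0,1-\frac{H_i}{|\psi_i|}\Bigr\}\psi_i,
\]
with $g_i=0$ where $\psi_i=0$. At a point of $\supp g_i$ we have
\[
a_iR^0|\varphi_i|\ge a_i|\psi_i|>\sum_{j\ne i}a_jR^0|\varphi_j|.
\]
This can hold for only one $i$, so the supports are disjoint.

Fix $i$ and drop it from the notation. The map $z=\psi-g$ satisfies $|z|\le H$ and
$\langle z,g\rangle=H|g|$ pointwise. Therefore
\[
\re\bigl\langle z(u)-\sigma_{uv}z(v),\,g(u)-\sigma_{uv}g(v)\bigr\rangle
\ge\bigl(H(u)-H(v)\bigr)\bigl(|g(u)|-|g(v)|\bigr).
\]
Summing over edges and adding the vertex terms, we get
\[
\re((t+L)z,g)\ge((t+L^0)H,|g|)\ge0,
\]
since $(t+L^0)H$ is a non-negative combination of the $|\varphi_j|$. As
$(t+L)\psi=t\varphi$, it follows that
\[
t^{-1}\cE(g)+\|g\|^2\le\re(\varphi,g).
\]
On the other hand, (\ref{eqPerron}) gives
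$\re(\varphi,g)\ge(\varphi,\psi)-(|\varphi|,H)\ge1-2\tau$. Thus
$t^{-1}\cE(g)+\|g-\varphi\|^2\le1-\re(\varphi,g)\le2\tau$.
\end{proof}

\section{Cutting the projective embedding}\label{secMany}

In this section $\cQ$ is a normalized graph form, $0<\eps\le1$, and
$F:V\to\Cx^q$ is a map whose coordinates are orthonormal and which satisfies
$\cQ(F)\le\eps q$. On $\supp F$ put
\[
x_u=\frac{F(u)}{|F(u)|},\qquad\nu(u)=\mu(u)|F(u)|^2,\qquad
D(u,v)=\sqrt{1-|\langle x_u,x_v\rangle|^2}.
\]
Then $D(u,v)$ is the Hilbert--Schmidt distance between the Hermitian matrices
$x_ux_u^*/\sqrt2$ and $x_vx_v^*/\sqrt2$. So $D$ is a pseudometric to which Lemma
\ref{lemPartition} applies. Let $B(u,r)$ denote its closed balls. We call $\nu(S)$
the \emph{mass} of $S$; the total mass is $q$.

\subsection{Spreading and the cost of cutting}
As in \cite{LGT} and \cite[Lemma 5.2]{Liu}, orthonormality gives
\begin{equation}\label{eqSpreading}
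\sum_v\nu(v)|\langle x_u,x_v\rangle|^2=1,\qquad\text{hence}\qquad
\nu(B(u,r))\le\frac1{1-r^2}\quad(r<1).
\end{equation}

\begin{lemma}\label{lemCutting}
Let $\alpha\ge1$, and let $\cP$ be a random partition of $\supp F$ with
$\Prob[\cP(u)\ne\cP(v)]\le\alpha D(u,v)$ for all $u,v$. Then
\[
\Ex\sum_{S\in\cP}\cQ(1_SF)\le3\alpha\sqrt\eps\,q.
\]
\end{lemma}

\begin{proof}
Put $\omega_{uv}=w_{uv}|F(u)||F(v)|$. Separating $u$ from $v$ raises the
contribution of $\{u,v\}$ by at most $2\omega_{uv}$, and all other terms of
$\cQ(F)$ are unchanged. We have $\sum_{\{u,v\}}\omega_{uv}\le q/2$ by
(\ref{eqNormalized}). Also
\[
w_{uv}|F(u)-\sigma_{uv}F(v)|^2\ge2\omega_{uv}\bigl(1-|\langle x_u,x_v\rangle|\bigr)
\ge\omega_{uv}D(u,v)^2 .
\]
By Cauchy--Schwarz, the expectation is at most
\[
\eps q+2\alpha\sum_{\{u,v\}}\omega_{uv}D(u,v)\le\eps q+\alpha\sqrt{2\eps}\,q
\le3\alpha\sqrt\eps\,q.\qedhere
\]
\end{proof}

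\subsection{Many sets or many dimensions}
Call a map $\Phi$ \emph{$q$-diffuse} if $\|\Phi\|=1$, $\cQ(\Phi)\le1/8$, and
$\|\Pi\Phi\|\le1/2$ for every orthogonal projection $\Pi$ of $l^2(V,\mu)$ of rank
at most $2q$.

\begin{pro}\label{proMany}
{\rm(i)} If $\eps\log(q+1)\le10^{-20}$, then $\supp F$ contains at least $q/400$
disjoint non-empty sets of cost at most $1/16$.

{\rm(ii)} If $\eps\le10^{-20}$, then either the conclusion of {\rm(i)} holds, or
there is a $q$-diffuse map supported in $\supp F$.
\end{pro}

\begin{proof}
For the conclusion of (i) it suffices to find disjoint sets
$T_1,\dots,T_n\subseteq\supp F$ with
\begin{equation}\label{eqGoal}
n\ge\frac q{200},\qquad\nu(T_i)\ge\frac1{100},\qquad
\sum_i\cQ(1_{T_i}F)\le48\cdot10^{-10}q.
\end{equation}
Indeed, at least half of the maps $1_{T_i}F$ then have Rayleigh quotient at most
$400\cdot100\cdot48\cdot10^{-10}<2\cdot10^{-4}$. Lemma \ref{lemRounding} applies to
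them, and $3\sqrt{2\cdot10^{-4}}<1/16$.

(i) Take $\cP$ from Lemma \ref{lemPartition} with $\alpha=4\sqrt{\log(q+1)}$. The
ball $B(u,1/\sqrt2)$ has mass at most $2$, and each point outside it lies in
$\cP(u)$ with probability at most $1/(q+1)$. So $\Ex\,\nu(\cP(u))\le3$, and
$\Ex\sum_{S\in\cP}\nu(S)^2\le3q$. Together with Lemma \ref{lemCutting}, this shows
that some outcome satisfies both
\[
\sum_{S\in\cP}\nu(S)^2\le6q\qquad\text{and}\qquad
\sum_{S\in\cP}\cQ(1_SF)\le6\alpha\sqrt\eps\,q\le24\cdot10^{-10}q.
\]
The cells of mass at most $12$ then have total mass at least $q/2$. Merge these
cells one at a time into groups, closing a group as soon as its mass reaches $1/4$.
Each closed group has mass at most $49/4$, and less than $1/4\le q/4$ is left over.
So there are at least $q/49$ closed groups. By (\ref{eqDisjoint}) they satisfy
(\ref{eqGoal}).

(ii) Call $u$ \emph{heavy} if $\nu(B(u,1/8))\ge1/100$. Suppose first that the heavy
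points have total mass at least $q/100$. Choose a maximal set $u_1,\dots,u_n$ of
heavy points with mutual distances greater than $1/2$. The balls $B(u_i,1/2)$ cover
the heavy points, so $n\ge3q/400$ by (\ref{eqSpreading}). Choose $r$ uniformly in
$[1/8,1/4]$, and partition $\supp F$ into the balls $T_i=B(u_i,r)$ and the
remainder. A given ball separates $u$ from $v$ with probability at most $8D(u,v)$.
Since the balls $B(u_i,1/4)$ are disjoint, this probability is non-zero for at most
two indices $i$. So Lemma \ref{lemCutting} applies with $\alpha=16$, and
(\ref{eqGoal}) holds for some $r$.

Now suppose that the heavy points have total mass less than $q/100$. Take $\cP$
from Lemma \ref{lemPartition} with $\alpha=64$, and define
\[
\Phi=q^{-1/2}\bigl(\Prob[S\in\cP]^{1/2}\,1_SF\bigr)_{S\subseteq\supp F}.
\]
Then $\|\Phi\|=1$, and $\cQ(\Phi)\le192\sqrt\eps\le1/8$ by Lemma \ref{lemCutting}.
Moreover,
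\begin{align*}
J&:=\sum_{u,v}\mu(u)\mu(v)|\langle\Phi(u),\Phi(v)\rangle|^2\\
&\phantom{:}=\frac1{q^2}\sum_u\nu(u)\sum_v\nu(v)|\langle x_u,x_v\rangle|^2\,\Prob[\cP(u)=\cP(v)]^2.
\end{align*}
By (\ref{eqSpreading}) the inner sum is at most $1$. If $u$ is not heavy, splitting
it at $D(u,v)=1/8$ bounds it by $1/100+e^{-16}\le2/100$. Hence $J\le3/(100q)$. If
$\Pi$ projects onto the span of orthonormal functions $e_1,\dots,e_p$ with
$p\le2q$, then by Cauchy--Schwarz
\[
\|\Pi\Phi\|^2=\sum_{u,v}\mu(u)\mu(v)\langle\Phi(u),\Phi(v)\rangle
\sum_{i=1}^p\overline{e_i(u)}e_i(v)\le\sqrt{Jp}\le\sqrt{0.06}<\frac14 .
\]
So $\Phi$ is $q$-diffuse.
\end{proof}

\section{Finding exactly $k$ disjointly supported functions}\label{secExact}

We now pass from a proportion of the sets to all of them. Put $\eps_0=10^{-32}$.

\begin{pro}\label{proExact}
Let $\cQ$ be a normalized graph form, $\eps>0$, and $\lambda_k(\cQ)\le\eps$.

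{\rm(i)} If $\eps\log(k+1)\le\eps_0$, then there are $k$ disjoint non-empty sets of
cost at most $1/8$.

{\rm(ii)} If $\eps\le\eps_0$, then either there are $k$ such sets, or for some
$1\le q\le k$ there are $k-q$ such sets and a $q$-diffuse map vanishing on all of
them.
\end{pro}

\begin{proof}
Among all families $\mathcal S$ of disjoint non-empty sets, including the empty
family, choose one which maximizes
\[
\Psi(\mathcal S)=\sum_{S\in\mathcal S}\Bigl(\frac18-\beta(S)\Bigr).
\]
Every member has cost at most $1/8$, since otherwise it could be deleted. We may
therefore assume $|\mathcal S|<k$. Put $\eta=10^{-4}$, and call $S\in\mathcal S$
\emph{good} if $1/8-\beta(S)\ge\eta$. Write the number of good members as $k-q$.
Then $1\le q\le k$, and fewer than $q$ members are not good.

\emph{Step 1: good members are expanders.} Let $S$ be good and let $S=A\cup B$ be a
partition into non-empty sets. Put $a=\beta(A)-\beta(S)$ and $b=\beta(B)-\beta(S)$.
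Replacing $S$ by $A$, by $B$, or by both cannot increase $\Psi$. Hence
\[
a\ge0,\qquad b\ge0,\qquad a+b\ge\tfrac18-\beta(S)\ge\eta.
\]
If $y$ attains $\beta(S)$, then $\cQ(1_Ay)+\cQ(1_By)\le\cQ(y)+2w(A,B)$. Therefore
\[
2w(A,B)\ge a\mu(A)+b\mu(B)\ge\eta\min\{\mu(A),\mu(B)\},
\]
and Lemma \ref{lemExpander} provides a function $\xi_S$.

\emph{Step 2: $q$ dimensions live outside the good members.} The span of the first
$k$ eigenfunctions of $\cQ$ contains a $q$-dimensional space $W$ orthogonal to all
the $\xi_S$. Let $U$ be the union of the good members, and put $K=288\eta^{-2}$. For
$f\in W$,
\[
\|1_Uf\|^2\le K\sum_{S\text{ good}}\cQ_S(f)\le K\eps\|f\|^2\le\tfrac12\|f\|^2.
\]
So $f'=f-1_Uf$ satisfies $\|f'\|^2\ge\|f\|^2/2$, and by (\ref{eqNormalized}),
\[
\cQ(f')\le2\cQ(f)+2\cQ(1_Uf)\le(2+4K)\eps\|f\|^2\le10^{12}\eps\|f'\|^2.
\]
The functions $f'$ form a $q$-dimensional space. An orthonormal basis of it defines
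a map $F:V\to\Cx^q$ which vanishes on $U$ and has $\cQ(F)\le10^{12}\eps q$.

\emph{Step 3: exchange.} Suppose that $V\setminus U$ contained at least $q/400$
disjoint non-empty sets of cost at most $1/16$. Delete from $\mathcal S$ all members
which are not good, and insert these sets. This increases $\Psi$ by at least
$q/6400-\eta q>0$, which is impossible.

Now apply Proposition \ref{proMany} to $F$, with $10^{12}\eps$ in place of $\eps$.
In case (i) we get a contradiction, so in fact $|\mathcal S|\ge k$. In case (ii) we
get a $q$-diffuse map vanishing on the $k-q$ good members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFunctions}]
We first show that every graph form satisfies
\begin{equation}\label{eqLogk}
\Lambda_k(\cE)\le\eps_0^{-1}\log(k+1)\,\lambda_k(\cE).
\end{equation}
Let $t$ be any number larger than the right side. By Lemma \ref{lemResolvent},
Proposition \ref{proExact} (i) applies to $\cQ^t$. It yields disjointly supported
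functions $\varphi_1,\dots,\varphi_k$ of norm one with $\cQ^t(\varphi_i)\le1/8$.
Lemma \ref{lemSeparation} gives disjointly supported $g_i$ with
\begin{equation}\label{eqOutput}
\cE(g_i)\le t/4,\qquad\|g_i-\varphi_i\|\le1/2.
\end{equation}
Thus $\|g_i\|\ge1/2$ and $\cE(g_i)\le t\|g_i\|^2$. So $\Lambda_k(\cE)\le t$, which
proves (\ref{eqLogk}).

To replace $k$ by $m_k$, we may assume $\lambda_k(\cE)>0$. Put $C_0=6/\eps_0$ and
$t=\lambda_k(\cE)/\eps_0$, and apply Proposition \ref{proExact} (ii) to $\cQ^t$. If
it gives $k$ sets, then $\Lambda_k(\cE)\le t$ as before, and we are done. Otherwise
we have a $q$-diffuse map $\varphi_0$ and functions
$\varphi_1,\dots,\varphi_{k-q}$ as above, all with disjoint supports. Lemma
\ref{lemSeparation} gives disjointly supported $g_0,\dots,g_{k-q}$ satisfying
(\ref{eqOutput}).

Put $\Omega=\supp g_0$. For every orthogonal projection $\Pi$ of rank at most $2q$,
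\[
\|(I-\Pi)g_0\|\ge\|(I-\Pi)\varphi_0\|-\frac12\ge\frac{\sqrt3-1}2>\frac13.
\]
In particular $|\Omega|>2q$. Let $\Pi$ project onto the first $2q$ eigenfunctions of
$\cE^\Omega$, extended by zero. Then
$t/4\ge\cE(g_0)\ge\lambda_{2q}(\cE^\Omega)/9$, so $\lambda_{2q}(\cE^\Omega)\le3t$.

These $2q$ eigenfunctions and $g_1,\dots,g_{k-q}$ span a space of dimension $k+q$.
By (\ref{eqDisjoint}), $\lambda_{k+q}(\cE)\le6t=C_0\lambda_k(\cE)$, and hence
$q\le m_k$. Finally, (\ref{eqLogk}) applied to $\cE^\Omega$ gives $q$ non-zero
functions with disjoint supports in $\Omega$ and Rayleigh quotients at most
$3t\eps_0^{-1}\log(q+1)$. Adding $g_1,\dots,g_{k-q}$, we obtain
$\Lambda_k(\cE)\le3\eps_0^{-2}\log(1+m_k)\lambda_k(\cE)$.
\end{proof}

\section{From functions to $k$-sub-bipartitions}\label{secBipartitions}

In this section $\sigma_{uv}\in\{\pm1\}$, $\mu(u)=d_u$ and $\kappa=0$, so $\cE$ is
normalized. Passing to real or imaginary parts, we choose real functions
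$f_1,\dots,f_k$ attaining $\Lambda_k(\cE)$. The quotient $\iota$ makes sense for
every non-zero real function. We recall the rounding of \cite{Tr,BJ,AL}.

\begin{lemma}\label{lemCoarea}
For every real $f\ne0$ there is a non-zero $y:V\to\{0,\pm1\}$, supported in
$\supp f$, with $\iota(y)\le\iota(f)$. Moreover,
$\iota(f|f|)\le\sqrt{2\cE(f)}/\|f\|$.
\end{lemma}

\begin{proof}
For $y_s=\sgn(f)1_{\{|f|>s\}}$, the numerator and denominator of $\iota(y_s)$
integrate over $s>0$ to those of $\iota(f)$. This proves the first claim. The second
follows from $\bigl|a|a|-b|b|\bigr|\le|a-b|(|a|+|b|)$, Cauchy--Schwarz and
(\ref{eqNormalized}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Applying Lemma \ref{lemCoarea} to the functions $f_i|f_i|$, we get
\begin{equation}\label{eqSets}
h^\sigma(k)\le\sqrt{2\Lambda_k(\cE)}.
\end{equation}
Now take $\sigma\equiv-1$ and use (\ref{eqLogk}).
\end{proof}

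Theorem \ref{thmImproved} follows from Theorem \ref{thmFunctions} and the next
proposition. Its proof is the step function argument of Kwok, Lau, Lee, Oveis Gharan
and Trevisan \cite{KLLGT}, carried out inside each support.

\begin{pro}
If $k\le l\le N$ and $\lambda:=\lambda_l(\cE)>0$, then
\[
h^\sigma(k)\le17\,(l-k+1)\,\Lambda_k(\cE)/\sqrt\lambda.
\]
\end{pro}

\begin{proof}
By (\ref{eqSets}) we may assume $\Lambda_k(\cE)<\lambda/2$. Put $j=l-k+1$ and fix
$f=f_i$. By Lemma \ref{lemCoarea} it suffices to find a real function $g\ne0$
supported in $\supp f$ with $\iota(g)\le17j\cE(f)/(\sqrt\lambda\|f\|^2)$. If
$\cE(f)=0$, take $g=f|f|$. Otherwise put $b=2\cE(f)/(j\lambda)>0$ and $M=\max|f|$.

For $0\le a\le a'$, define the odd function
\[
\theta_{a,a'}(s)=\sgn(s)\max\bigl\{0,\min\{|s|-a,\ a'-|s|\}\bigr\}.
\]
Let $a_0=0$. As long as $a_{p-1}<M$, let $a_p$ be the least $a'\in(a_{p-1},M]$ with
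$\|\theta_{a_{p-1},a'}\circ f\|^2=b$, or $a_p=M$ if there is none. The functions
$g_p=\theta_{a_{p-1},a_p}\circ f$ have disjoint supports in $\supp f$, and
$\|g_p\|^2\le b$ by continuity. The absolute values of the derivatives of the
$\theta_{a_{p-1},a_p}$ sum to at most one almost everywhere, so
$\sum_p\cE(g_p)\le\cE(f)$.

Consider the indices $p$ with $\|g_p\|^2=b$. At most $j$ of them have
$\cE(g_p)\ge\cE(f)/j$. The others have Rayleigh quotient less than $\lambda/2$, and
there are at most $j-1$ of these. Otherwise, together with the $k-1$ functions
$f_{i'}$, $i'\ne i$, they would give $\Lambda_l(\cE)<\lambda/2$. So the construction
stops after at most $2j$ steps. The function $\zeta(s)=\min_p\bigl||s|-a_p\bigr|$
therefore satisfies $\|\zeta\circ f\|^2\le2jb=4\cE(f)/\lambda$.

Let $H(s)=\int_0^s\zeta$, an odd function, and put $g=H\circ f$. For $|s|\le M$ the
points $a_p$ cut $[0,|s|]$ into at most $2j$ intervals, and the integral of $\zeta$
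over one of length $\ell$ is at least $\ell^2/4$. Hence $|g|\ge f^2/(8j)$. Since
$\zeta$ is $1$-Lipschitz,
\[
|H(s)-H(s')|\le\tfrac12|s-s'|\bigl(\zeta(s)+\zeta(s')+|s-s'|\bigr).
\]
Using Cauchy--Schwarz, (\ref{eqNormalized}) and $\lambda\le2$, we obtain
\[
\sum_{\{u,v\}}w_{uv}|g(u)-\sigma_{uv}g(v)|
\le\sqrt{\frac{\cE(f)}2}\,\|\zeta\circ f\|+\frac{\cE(f)}2
\le\frac3{\sqrt2}\,\frac{\cE(f)}{\sqrt\lambda}.
\]
As $24/\sqrt2<17$, the function $g$ is as required.
\end{proof}

\section{Gaussian graphs and cycles}\label{secExamples}

The noisy hypercube shows that the logarithm in (\ref{eqLi}) is needed
\cite{LGT,Li}. To cover all values of $\lambda$, we use a bipartite version of its
Gaussian analogue. Let $X,Z$ be independent standard Gaussian vectors in $\R^k$ with
law $\gamma$, and let $Y=\varrho X+\theta Z$, where $0<\varrho<1$ and
$\theta=\sqrt{1-\varrho^2}$. The bilinear form $\Ex f(X)g(Y)$ is symmetric and
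positive semidefinite. Borell's theorem \cite{Bo} states that for a Borel set $A$
with $\gamma(A)=\Prob[X_1>s]$,
\begin{equation}\label{eqBorell}
\Prob[X\in A,\,Y\in A]\le\Prob[X_1>s,\,Y_1>s].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmSharp}]
For $k\le7$, take the unweighted cycle whose length $N$ is the least odd integer
with $N\ge16/\sqrt\lambda$. By the formulas in \cite[Section 7]{Liu},
$\olam_k\le1-\cos(k\pi/N)\le\lambda$, and
$1-\oh(k)\ge1-\oh(1)=1/N\ge\sqrt\lambda/18$.

Let $k\ge8$ and $\varrho=1-\lambda/2$, so that $\theta\ge\sqrt{\lambda/2}$. The
quotient
\[
\frac{\Ex(f(X)-f(Y))^2}{2\,\Ex f(X)^2}
\]
equals $\lambda/2$ for non-zero linear $f$. Approximating the coordinate functions in
$L^2(\gamma)$, we find a $k$-dimensional space of simple functions on which it is at
most $\lambda$. Let $\mathcal A$ be the finite partition they generate, with null
cells discarded. Let $G$ have vertex set $\mathcal A\times\{+,-\}$, and join $(A,+)$
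to $(B,-)$ with weight $\Prob[X\in A,Y\in B]$. The degree of $(A,\pm)$ is
$\gamma(A)$. The test functions $(A,\pm)\mapsto\pm f(A)$ show that
$\olam_k\le\lambda$.

Define $s_k$ by $\Prob[X_1>s_k]=2/k$. Since $k\ge8$, we have
$s_k\ge c\sqrt{\log(k+1)}$. Let $s\ge s_k$. If $s<X_1\le s+\theta$ and $Z_1\le-1$,
then $Y_1\le s$. Also $\Prob[X_1>s+\theta]\le e^{-s\theta}\Prob[X_1>s]$. So by
(\ref{eqBorell}), every $A$ with $\gamma(A)\le2/k$ satisfies
\[
\Prob[X\in A,Y\in A]\le(1-\delta)\gamma(A),\qquad
\delta:=\Prob[Z_1\le-1]\,(1-e^{-s_k\theta}).
\]

The total volume of $G$ is $2$. Hence every $k$-sub-bipartition contains a pair, say
$(V_1,V_2)$, with $\vol(V_1\cup V_2)\le2/k$. Let $A,B\subseteq\R^k$ be the unions of
the cells occurring in $V_1\cup V_2$ with signs $+$ and $-$, respectively. By
positive semidefiniteness,
\begin{align*}
2w(V_1,V_2)&\le2\,\Prob[X\in A,Y\in B]\\
&\le\Prob[X\in A,Y\in A]+\Prob[X\in B,Y\in B]\le(1-\delta)\vol(V_1\cup V_2).
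\end{align*}
Thus $1-\oh(k)\ge\delta\ge c\min\{1,\sqrt{\lambda\log(k+1)}\}$.
\end{proof}

By (\ref{eqSets}), for $\lambda\log(k+1)\le1$ and $\sigma\equiv-1$ the same graphs
have $\Lambda_k(\cE)\ge c\lambda\log(k+1)$. So (\ref{eqLogk}) is optimal as well.

\section{Reversible Markov operators}\label{secMarkov}

Let $P$ be a reversible Markov operator on an infinite-dimensional space
$L^2(X,\mu)$, where $\mu$ is a probability measure. Let $\olam_k(P)$ be the $k$-th
min-max value of $I+P$, counted from below. Following \cite[Section 8]{Liu}, define
$\oh_P(k)$ as the supremum of
$\min_i2(1_{A_{2i-1}},P1_{A_{2i}})/\mu(A_{2i-1}\cup A_{2i})$ over disjoint measurable
sets $A_1,\dots,A_{2k}$ for which the denominators are positive. Miclo's
approximation procedure \cite{Mi2} carries our bound over to this setting.

\begin{coro}
For every $k\ge1$, $\ 1-\oh_P(k)\le C\sqrt{\log(k+1)\,\olam_k(P)}$.
\end{coro}

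\begin{proof}
Given $\lambda>\olam_k(P)$, choose a $k$-dimensional space of simple functions on
which $(f,(I+P)f)\le\lambda\|f\|^2$. Let $(A_u)$ be the non-null cells of the
partition they generate, and put $\mu(u)=\mu(A_u)$ and $w_{uv}=(1_{A_u},P1_{A_v})$,
including $u=v$. For functions constant on cells,
\[
(f,(I+P)f)=\frac12\sum_{u,v}w_{uv}|f(u)+f(v)|^2.
\]
This is a graph form, in which the diagonal terms make up the potential
$\kappa(u)=2w_{uu}$. By (\ref{eqLogk}) there are $k$ disjointly supported real
functions with Rayleigh quotients at most $C\lambda\log(k+1)$. Since
$\sum_vw_{uv}=\mu(u)$, the proof of Lemma \ref{lemCoarea} remains valid when every sum
over edges is read as $\frac12\sum_{u,v}$. With this reading,
$\iota(1_A-1_B)=1-2(1_A,P1_B)/\mu(A\cup B)$ for disjoint unions of cells $A,B$. Hence
$1-\oh_P(k)\le\sqrt{2C\lambda\log(k+1)}$. Let $\lambda$ decrease to $\olam_k(P)$.
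\end{proof}

\end{document}
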